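\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bin}{\mathsf{bin}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Ball}{\mathsf{Ball}}
\newcommand{\Store}{\mathsf{Store}}
\newcommand{\move}{\mathtt{move}}
\newcommand{\grow}{\mathtt{grow}}
\newcommand{\link}{\mathtt{link}}
\newcommand{\cut}{\mathtt{cut}}

\title{On-Line Lower Bounds for Tree and Multidimensional Tapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Turing machine with tree-shaped tapes can simulate a pointer machine on-line with logarithmic slowdown, but no matching lower bound has been known.
A related gap dates from 1974, when Paterson, Fischer, and Meyer proved that on-line multiplication of $n$-bit integers takes $\Omega(n\log n)$ steps on linear tapes and obtained only $\Omega(n\log n/\log\log n)$ for richer storage.

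We give a language that a pointer machine recognizes in real time and that takes $\Theta(n\log n)$ steps on-line on a tree machine.
The logarithmic slowdown is therefore optimal, already for Kolmogorov--Uspensky machines.
We also prove that on-line multiplication takes $\Omega(n\log n)$ steps on tree tapes, on tapes of any fixed dimension, and on every undirected storage graph of polynomial growth.

The lower bounds allow any fixed number of heads, head-to-head jumps, and randomization with bounded error.
They rest on a description of the cells shared by two time intervals that avoids paying for an address for each cell.
\end{abstract}

\section{Introduction}

An \emph{on-line} computation must produce each output symbol before it reads the next input symbol.
Under this restriction one can prove unconditional superlinear time bounds, which makes it the standard setting for comparing storage structures.

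A \emph{tree machine} is a Turing machine whose tapes are infinite complete trees of bounded degree.
Its heads can reach exponentially many cells in a given time, so it comes close to having random access.
It simulates a logarithmic-cost random access machine with constant slowdown~\cite{PaulR81} and a multidimensional Turing machine with almost constant slowdown~\cite{Reischuk82}.
A \emph{pointer machine}~\cite{KolmogorovU58,Schonhage80} can in addition rewire the graph on which it works.
We study two questions about the limits of tapes whose shape is fixed.

The first is the cost of \emph{simulating pointers}.
A tree machine can store the vertices of a pointer machine under binary names, and in this way it simulates $t$ steps on-line in $O(t\log t)$ steps.
For multidimensional tapes, one proves lower bounds by counting the cells that a head can reach~\cite{Grigoriev76}.
That argument does not apply to trees, and to our knowledge the optimal slowdown for tree machines has not been determined.

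The second is the cost of \emph{on-line multiplication}.
Here two integers arrive with their least significant bits first, and each bit of the product is due before the next input bits are read.
Cook and Aanderaa~\cite{CookA69} proved an $\Omega(n\log n/(\log\log n)^2)$ lower bound for a broad class of machines.
Paterson, Fischer, and Meyer~\cite{PatersonFM74} raised it to $\Omega(n\log n/\log\log n)$, and to $\Omega(n\log n)$ for linear tapes.
We know of no later improvement for two-dimensional tapes or for trees.

\paragraph*{Our Contributions}

\begin{table}[t]
\centering
\begin{tabular}{@{}llll@{}}
\hline
\noalign{\vskip 3pt}
Problem & Storage & On-Line Time & Reference \\[3pt]
\hline
\noalign{\vskip 3pt}
Simulating $t$ pointer-machine steps & tree & $\Theta(t\log t)$ & Theorem~\ref{thm:separation} \\[3pt]
Multiplying $n$-bit integers & tree & $\Omega(n\log n)$ & Theorem~\ref{thm:multiplication} \\[3pt]
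Multiplying $n$-bit integers & $\Z^d$, polynomial growth & $\Omega(n\log n)$ & Theorem~\ref{thm:multiplication} \\[3pt]
\hline
\end{tabular}
\caption{The bounds proved in this paper.
The upper bound in the first row is folklore.
The earlier bound for the last two rows is $\Omega(n\log n/\log\log n)$~\cite{PatersonFM74}.}
\label{tab:results}
\end{table}

We obtain the following results, which are also listed in Table~\ref{tab:results}.
\begin{enumerate}
\item \textbf{The optimal slowdown for simulating pointer machines.}
We give a language that is recognized in real time by a Kolmogorov--Uspensky machine and that requires $\Omega(n\log n)$ steps on every on-line tree machine.
Hence the optimal slowdown is $\Theta(\log t)$, both for these machines and for storage modification machines.

\item \textbf{On-line multiplication beyond linear tapes.}
We extend the $\Omega(n\log n)$ lower bound from linear tapes to tree tapes and to all undirected storage graphs of polynomial growth.
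The latter include tapes of every fixed dimension.
We do not prove a matching upper bound for multiplication.
\end{enumerate}

Both proofs measure the information that one time interval passes to the next through the cells visited in both.
The $\log\log n$ loss in the earlier arguments is the price of saying \emph{which} cells these are.
On a tree, the shared cells form a bounded number of connected pieces, so they can be described with a constant number of bits each.
On a grid they may be scattered, but the total cost of describing them can be charged to the movement of the heads.

\subsection*{Related Works}

Grigoriev~\cite{Grigoriev76} separated Kolmogorov--Uspensky machines from multidimensional Turing machines in real time.
Shvachko~\cite{Shvachko91} showed, under additional restrictions, that machines with tree storage cannot recognize in real time a certain real-time language of storage modification machines.
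A tree machine is a special kind of bit-probe algorithm, so dynamic bit-probe bounds, such as those of P\u{a}tra\c{s}cu and Tarni\c{t}\u{a}~\cite{PatrascuT07}, also apply to it.
Those bounds lose $\log\log n$ factors, and the point of our first result is that it is tight.
In the other direction, Loui and Luginbuhl~\cite{LouiL92} determined the optimal on-line simulation of tree machines by random access machines.

The \emph{overlap argument} is due to Cook and Aanderaa~\cite{CookA69}.
We use it in the form known as \emph{information transfer}, developed by P\u{a}tra\c{s}cu and Demaine~\cite{PatrascuD06}.
The use of products of random permutations as a hard instance also comes from their paper.
Our multiplier is a version of the sparse multiplier of Paterson et al.~\cite{PatersonFM74}, and Lemma~\ref{lem:mult_entropy} is a version of their analysis of it.
Clifford and Jalsenius~\cite{CliffordJ11} proved cell-probe bounds for on-line multiplication.
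Their cells are large enough to hold an address, and their bound is not superlinear for binary digits.

Pippenger~\cite{Pippenger82} used a random hierarchical partition to simulate multidimensional tapes by a probabilistic tree machine in linear expected time.
Our treatment of polynomial growth is in the same spirit, although the partition appears only in the analysis.
We take the random partition itself from Calinescu, Karloff, and Rabani~\cite{CalinescuKR05}.

For upper bounds, Fischer and Stockmeyer~\cite{FischerS74} convert off-line multiplication into on-line multiplication at the cost of a logarithmic factor.
With the algorithm of Harvey and van der Hoeven~\cite{HarveyH21}, this gives $O(n\log^2 n)$ steps on linear tapes.
A recent preprint~\cite{OpenAI26} reports off-line multiplication in $o(n\log n)$ steps, in which case the on-line restriction cannot be dropped from our second result.

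\section{Preliminaries}

\subsection{Basic Notations}

We write $\lg$ for the binary logarithm, $[a,b)$ for the set of integers $i$ with $a\le i<b$, and $\bin_k(i)$ for the $k$-bit representation of $i\in[0,2^k)$.
Entropy is denoted by $H$ and is measured in bits.
We use the chain rule and two further standard facts~\cite{CoverT06}.
If the possible values of a random binary string $M$ form a prefix-free set for each value of $Z$, then $H(M\mid Z)\le\E|M|$.
If two random bits $Y$ and $Y'$ differ with probability at most $0.34$, then Fano's inequality gives $H(Y\mid Y')\le 0.93$.

Let $m=2^k$.
A \emph{dyadic pair} is a pair of intervals $I=[a,a+\ell)$ and $J=[a+\ell,a+2\ell)$ contained in $[0,m)$, where $\ell\ge2$ is a power of two and $2\ell$ divides $a$.
We call $\ell$ the \emph{length} of the pair, and we write $I^+$ and $J^+$ for the upper halves of $I$ and $J$.
There are $k-1$ possible lengths, and there are $m/(2\ell)$ pairs of length $\ell$.

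\subsection{Machines with Fixed Storage}

A \emph{storage graph} is a connected undirected graph of bounded degree with a distinguished \emph{start cell}.
Its vertices are called \emph{cells}.
The edges at each cell are numbered, and each cell has an unchangeable \emph{kind} from a finite set.
We consider two classes.
\begin{itemize}
\item \emph{Tree storage} is the infinite complete rooted tree of some fixed arity, with the root as its start cell.
The kind of a cell says whether it is the root and, if not, which child of its parent it is.
A head moves to the parent or to a specified child.
\item A storage graph has \emph{polynomial growth} if there is a constant $d$ such that $|\Ball(v,r)|\le(r+2)^d$ for all cells $v$ and all $r\ge0$.
Here $\Ball(v,r)$ is the set of cells within distance $r$ of $v$.
Grids of any fixed dimension are examples.
\end{itemize}

A machine has a finite control, a finite tape alphabet, and a fixed number $h$ of heads.
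Initially every cell is blank and every head is on the start cell.
In one step the machine inspects its state, a fresh random bit, the symbols and kinds under its heads, and which heads share a cell.
It then changes state, may read an input symbol or print a bit, and may overwrite the scanned cells.
Finally, each head stays, crosses an edge, or jumps to a cell that another head scanned at the beginning of the step.
Several tapes can be treated as tracks of one tape, so a single storage graph suffices.
A \emph{tree machine} is a machine with tree storage.

An \emph{on-line problem} assigns a correct output bit to every nonempty input string.
A machine \emph{solves} it if it alternates between reading one symbol and printing one bit, and if on every input each printed bit is correct for the prefix read so far with probability at least $2/3$.
Its \emph{running time} for length $n$ is the maximum, over inputs of length $n$, of the expected number of steps up to the $n$-th output.
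To recognize a language on-line is to report for each prefix whether it is in the language.
In on-line multiplication, input symbol $i$ consists of bit $i$ of each operand, and output $i$ is bit $i$ of their product.

Constants hidden in asymptotic notation may depend on the machine and on its storage graph.

\subsection{Pointer Machines}

A \emph{Kolmogorov--Uspensky machine}~\cite{KolmogorovU58} stores a labeled undirected graph of bounded degree, and in each step it rewrites a bounded neighborhood of an active vertex.
A \emph{storage modification machine}~\cite{Schonhage80} stores a directed graph with a fixed number of pointers per vertex.
In each step it follows a bounded number of pointers from an active vertex, and it may compare the vertices reached, redirect a pointer, or create a vertex.
The second model simulates the first with constant slowdown by representing an edge as two pointers.
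A machine works in \emph{real time} if it makes a bounded number of steps per input symbol.

The following upper bound is folklore, and Appendix~\ref{sec:omitted} contains a proof.

\begin{theorem}\label{thm:upper}
For every storage modification machine, there is a deterministic tree machine that simulates its first $t\ge2$ steps on-line in $O(t\log t)$ steps.
\end{theorem}

\section{Construction and Proof Overview}

\subsection{Input Construction}\label{sse:construction}

Fix an integer $k\ge30$ and let $m=w=2^k$.
We define two random inputs, each containing $m$ independent \emph{blocks} numbered $0,\dots,m-1$.
In both, the output of block $t$ combines the data of blocks $t-1,t-2,t-4,\dots$.
The data are permutations in the first input and digits in the second.

\paragraph*{The Language}
A \emph{store} is a graph in which every vertex carries one bit and has three \emph{ports} $0,1,2$.
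An edge joins two ports, and each port has at most one edge.
Two \emph{fingers}, numbered $1$ and $2$, rest on vertices.
Initially both rest on a single vertex with bit $0$.
There are twelve commands.
\begin{itemize}
\item $\move_{f,p}$, for $f\in\{1,2\}$ and $p\in\{0,1,2\}$, moves finger $f$ along the edge at port $p$.
\item $\grow_p$, for $p\in\{0,1\}$, creates a vertex with bit $p$ and joins its port $2$ to port $p$ under finger $1$.
\item $\link_p$, for $p\in\{0,1\}$, joins port $p$ under finger $1$ to port $p$ under finger $2$.
\item $\cut_p$, for $p\in\{0,1\}$, deletes the edge at port $p$ under finger $1$.
\end{itemize}
A command does nothing if it refers to a missing edge, would reuse an occupied port, or would create a loop.
Let $\Store$ be the language of command strings after which finger $1$ rests on a vertex with bit $1$.

\paragraph*{The Permutation Input}
The input begins with $O(4^k)$ fixed commands that build a complete binary tree of depth $2k+1$ in depth-first order.
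For $t\in[0,m)$ and $i\in[0,w)$, let $a_{t,i}$ and $b_{t,i}$ be the leaves with addresses $\bin_k(t)\,0\,\bin_k(i)$ and $\bin_k(t)\,1\,\bin_k(i)$, respectively.
Ports $0$ and $1$ of every leaf are still free.

Let $\sigma_0,\dots,\sigma_{m-1}$ be independent uniformly random permutations of $[0,w)$.
For $t\ge1$, put $r=\lfloor\lg t\rfloor$ and $t_j=t-2^j$ for $0\le j\le r$, and define
\[
\tau_t=\sigma_{t_r}\circ\cdots\circ\sigma_{t_1}\circ\sigma_{t_0}.
\]
Block $t$ consists of the following stages, except that block $0$ has only the first.
The fingers return to the root after each iteration of a stage.
\begin{enumerate}
\item For each $i\in[0,w)$, move the fingers to $a_{t,i}$ and $b_{t,\sigma_t(i)}$, and execute $\link_0$.
\item For each $j\in[0,r)$, move the fingers to the roots of the subtrees whose leaves are $b_{t_j,0},\dots,b_{t_j,w-1}$ and $a_{t_{j+1},0},\dots,a_{t_{j+1},w-1}$.
Traverse the two subtrees in the same depth-first order, and execute $\link_1$ at each pair of corresponding leaves.
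\item For each $i\in[0,w)$, move finger $1$ to $a_{t_0,i}$ and make $2r+1$ moves along ports $0,1,0,\dots,0$.
The finger arrives at $b_{t_r,\tau_t(i)}$.
Then move it up to the root.
\item Repeat the second stage with $\cut_1$ in place of $\link_1$.
\end{enumerate}
In the third stage, the outputs for the last move along port $0$ and for the first $k-1$ upward moves are the $k$ bits of $\tau_t(i)$.
Thus $wk$ outputs at fixed positions of block $t$ spell out $\tau_t$.

The commands of block $t$ depend only on $t$ and $\sigma_t$, and their number depends only on $t$.
The first stage has $\Theta(wk)$ commands.
Each traversal in the second and fourth stages has $O(w)$ commands, so every stage has $O(wk)$ commands.
The whole input therefore has a fixed length $n_k\in\Theta(k4^k)$.

\paragraph*{The Multiplication Input}
Let $B=2^w$, and let $x_0,\dots,x_{m-1}$ be independent uniformly random elements of $[0,B)$.
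The two operands are
\[
x=\sum_{t=0}^{m-1}x_tB^t
\qquad\text{and}\qquad
K=\sum_{j=0}^{k-1}B^{2^j},
\]
each written with $mw=4^k$ bits.
Block $t$ consists of the $w$ input symbols that supply digit $t$ of both operands in base $B$.

\subsection{Overview of the Lower-Bound Proofs}

Consider a dyadic pair $(I,J)$ and an observer who knows all blocks outside $I$.
For both inputs, the correct outputs in $J$ remain almost completely unpredictable to this observer at a constant fraction of their positions.
Any message that lets the observer reproduce the outputs of the machine in $J$ must therefore be long (Lemma~\ref{lem:summary}).
We call such a message a \emph{summary}.
Over all dyadic pairs, the summaries must have $\Omega(n\log n)$ bits, where $n$ is the input length.

Section~\ref{sec:short} constructs summaries whose total expected length is linear in the running time, up to a negligible additive term.
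This is the new part of the argument.
Sections~\ref{sec:pointer} and~\ref{sec:multiplication} verify the unpredictability of the two inputs and derive the main theorems.

\subsection{Basic Properties and Common Lemmas}\label{sse:common}

\begin{property}\label{pro:one_factor}
Let $(I,J)$ be a dyadic pair of length $\ell$, and let $t\in J^+$.
Then $t-\ell\in I^+$, and no other number of the form $t-2^j$ with $j\ge0$ belongs to $I$.
\end{property}
\begin{proof}
If $2^j\le\ell/2$, then $t-2^j\in J$.
If $2^j\ge2\ell$, then $t-2^j$ precedes $I$.
Finally, $J^+$ is $I^+$ shifted by $\ell$.
\end{proof}

For the rest of this section and in Section~\ref{sec:short}, fix a machine that solves an on-line problem.
Fix also a random input of sufficiently large length $n$ that consists of a fixed prefix followed by $m$ independent nonempty blocks of fixed lengths.
Assume that the expected number of steps on this input is at most $n\lg n$.

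We stop the machine after $n^2$ steps and take all missing outputs to be $0$.
By Markov's inequality, each output is then wrong with probability at most $1/3+(\lg n)/n\le0.34$.
Let $T\le n^2$ be the number of steps of the stopped run.

\emph{Phase $t$} is the sequence of configurations that starts just before the first symbol of block $t$ is read and ends where phase $t+1$ starts.
The last phase ends with the run.
Thus consecutive phases share one configuration.
A phase that the stopped run does not reach consists of the final configuration alone.
Let $V_t$ be the set of cells scanned in phase $t$.
For any sets $A_0,\dots,A_{m-1}$ and any interval $I$, we write $A_I=\bigcup_{t\in I}A_t$.

For a dyadic pair $(I,J)$, let $X_{\bar I}$ denote the blocks outside $I$.
Let $Z_I$ consist of $X_{\bar I}$ and the sequence of all random bits, indexed by step number.
Note that $Z_I$ determines the run up to the first configuration of $I$.
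A \emph{summary} for $(I,J)$ is a binary string $M$, determined by the input and the random bits, with two properties:
\begin{itemize}
\item for each value of $Z_I$, the possible values of $M$ form a prefix-free set;
\item $M$ and $Z_I$ together determine the outputs of the stopped run for the blocks in $J$.
\end{itemize}

\begin{lemma}[Summary lemma]\label{lem:summary}
Let $Y$ be the string of correct outputs at $N$ fixed positions in the blocks of $J$.
If $H(Y\mid X_{\bar I})\ge0.95N$, then every summary $M$ for $(I,J)$ satisfies $\E|M|\ge N/50$.
\end{lemma}
\begin{proof}
The random bits are independent of the input, so $H(Y\mid Z_I)=H(Y\mid X_{\bar I})$.
From $M$ and $Z_I$, each bit of $Y$ can be predicted with error probability at most $0.34$.
Hence
\[
0.95N\le H(Y\mid Z_I)\le H(M\mid Z_I)+H(Y\mid M,Z_I)\le\E|M|+0.93N.
\qedhere
\]
\end{proof}

\begin{lemma}[Total overlap lemma]\label{lem:overlap}
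Let $A_0,\dots,A_{m-1}$ be finite sets of objects with nonnegative weights, and let $\wt$ denote total weight.
Then
\[
\sum_{(I,J)}\wt(A_I\cap A_J)\le\sum_{t=0}^{m-1}\wt(A_t),
\]
where the first sum is over all dyadic pairs.
\end{lemma}
\begin{proof}
Suppose that an object belongs to exactly $q\ge1$ of the sets $A_t$.
Mark the corresponding $q$ leaves of the complete binary tree over $[0,m)$.
A pair whose intersection contains the object corresponds to a node with a marked leaf below each child.
There are $q-1$ such nodes.
The object is thus counted at most $q-1$ times on the left and exactly $q$ times on the right.
\end{proof}

\section{Short Summaries}\label{sec:short}

Fix a dyadic pair $(I,J)$ and let $U=V_I\cap V_J$.
We use two observations in both constructions below.
Every head is in $U$ at the start of $J$, since that configuration also belongs to $I$.
Moreover, a cell of $V_J\setminus U$ is not scanned in $I$, so it holds the same symbol at the start of $J$ as at the start of $I$.

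\subsection{Tree Storage}

On a tree, the address of a head can be as long as the time spent in $I$, so a summary cannot afford to state it.
The following proof specifies a position only when it is next to a cell that was visited before $I$ began, and it shows that the other positions do not matter.

\begin{theorem}\label{thm:tree_summary}
For tree storage, there are summaries $M_{I,J}$ such that
\[
\sum_{(I,J)}\E|M_{I,J}|\in O(\E T+m\log n).
\]
\end{theorem}
\begin{proof}
We first examine the shape of $U$.
Every cell of $V_I$ is connected within $V_I$ to a cell scanned in the first configuration of $I$, because a jump reaches no new cell.
Hence $V_I$ is a union of at most $h$ connected sets, and so is $V_J$.
Two connected subsets of a tree have a connected or empty intersection.
It follows that $U$ has at most $h^2$ connected components.
The \emph{top} of a connected set is its cell nearest to the root.

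Let $P$ be the set of cells scanned up to and including the first configuration of $I$.
This set is determined by $Z_I$, and $|P|\le h(n^2+1)$.
Both $P$ and $P\cup V_I$ are connected and contain the root, so both are closed under taking parents.
Call a component of $U$ \emph{anchored} if its top or the parent of its top is in $P$.
Otherwise call it \emph{loose}.

Let $C$ be a loose component with top $v$.
The parent of $v$ is in $P\cup V_I$ but not in $P$, so it is in $V_I$.
It is not in $V_J$, since it would then belong to $C$.
Therefore $v$ is also the top of a component $D_C$ of $V_J$.
Since $v\notin P$, no cell of $D_C$ is in $P$.
If $u\in D_C\cap V_I$, then the path from $u$ to $v$ lies in $D_C$ and in $(P\cup V_I)\setminus P$.
This path lies in $U$, and so $u\in C$.
We conclude that $D_C\cap V_I=C$ and that all cells of $D_C\setminus C$ are blank at the start of $J$.
Distinct loose components have distinct tops, so the sets $D_C$ are pairwise disjoint.

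We now define the summary.
It begins with the state and the step number at the start of $J$, and with the number of components of $U$.
For each component, it contains the following information.
\begin{enumerate}
\item The kind of its top, and whether the component is anchored.
\item If it is anchored, the position of its top, given by an index into $P$ and possibly a child number.
\item A depth-first listing of its cells.
For each cell, the listing gives its symbol at the start of $J$, the heads on it at that time, and the children that belong to the component.
\end{enumerate}
With fields of fixed width, this description is self-delimiting.
Its length is $O(|U|+\log n)$.

To decode it, compute from $Z_I$ the storage at the start of $I$, and overwrite the anchored components with the listed symbols.
For each loose component $C$, take a separate blank copy of the tree, give its root the kind of the top of $C$, and write $C$ into it with the top at the root.
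Place the heads as listed, and set the state.

Define a map from $V_J$ to the decoder's storage as follows.
A cell of $D_C$ goes to the cell with the same relative address in the copy made for $C$.
Every other cell goes to itself.
This map is injective and preserves kinds and head positions.
It also preserves symbols.
For $D_C$ this was shown above, and every other cell of $V_J$ is either in an anchored component or outside $U$.
Since each $D_C$ is a component of $V_J$, the map preserves every edge with both ends in $V_J$, together with its direction of travel.

During $J$, heads cross only such edges or jump to one another.
By induction on the steps, the decoder's run is therefore the image of the true run, provided that it uses the same input symbols and random bits.
These are available from $Z_I$ and the step number.
The decoder continues until it has all outputs for $J$ or reaches step $n^2$.
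Thus the description is a summary.

Finally, Lemma~\ref{lem:overlap} with unit weights gives
\[
\sum_{(I,J)}|V_I\cap V_J|\le\sum_{t=0}^{m-1}|V_t|\le h(T+m).
\]
There are fewer than $m$ dyadic pairs, and the theorem follows.
\end{proof}

\subsection{Storage of Polynomial Growth}

Two walks in a grid can meet in many isolated cells, so $U$ may have many components.
We describe $U$ from coarse scales to fine scales instead.
Let $W$ be the set of cells within distance $n^2$ of the start cell, and let $L=\lceil2\lg n\rceil$.
The stopped run stays in $W$.

A \emph{system of centers} is a sequence of maps $c_0,\dots,c_L$ from $W$ to cells such that $c_0(v)=v$, $c_L(v)$ is the start cell, and $c_i(v)\in\Ball(v,2^i)$ for all $i$ and $v$.
For adjacent cells $u,v\in W$, define the \emph{price} of their edge by
\[
\kappa(u,v)=\sum_{\substack{0\le i<L\\ c_i(u)\ne c_i(v)}}(i+1).
\]

\begin{lemma}[Center lemma]\label{lem:centers}
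For a storage graph of polynomial growth, there is a random system of centers such that $\E\,\kappa(u,v)\in O(1)$ for all adjacent $u,v\in W$.
\end{lemma}
\begin{proof}
We use the random partition of Calinescu et al.~\cite{CalinescuKR05}.
Order the cells within distance $n^2+2^L$ of the start cell uniformly at random.
For $1\le i<L$, choose an independent uniform radius $\rho_i\in\{1,\dots,2^i\}$, and let $c_i(v)$ be the first cell of $\Ball(v,\rho_i)$ in this order.
The maps $c_0$ and $c_L$ are prescribed, and $c_L$ meets the distance condition because $n^2\le2^L$.

Let $u$ and $v$ be adjacent, and put $g(r)=|\Ball(u,r)|$.
Both $\Ball(u,r)$ and $\Ball(v,r)$ contain $\Ball(u,r-1)$ and are contained in $\Ball(u,r+1)$.
Given $\rho_i=r$, the two centers therefore agree whenever the first cell of $\Ball(u,r+1)$ lies in $\Ball(u,r-1)$.
Using $1-1/y\le\ln y$ and telescoping, we obtain
\[
\Pr[c_i(u)\ne c_i(v)]
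\le2^{-i}\sum_{r=1}^{2^i}\ln\frac{g(r+1)}{g(r-1)}
\le2^{1-i}\ln g(2^i+1)
\in O\bigl((i+1)2^{-i}\bigr).
\]
The lemma follows because $\sum_i(i+1)^22^{-i}$ converges.
\end{proof}

\begin{theorem}\label{thm:poly_summary}
For a storage graph of polynomial growth, there are summaries $M_{I,J}$ such that
\[
\sum_{(I,J)}\E|M_{I,J}|\in O(\E T+m\log^2n).
\]
\end{theorem}
\begin{proof}
Let $S$ be the total price of all edge crossings by heads in the stopped run.
There are at most $hT$ crossings.
If the centers of Lemma~\ref{lem:centers} are drawn independently of the run, then $\E S\in O(\E T)$.
We can therefore fix one system of centers for which this bound holds, with the expectation now taken over the input and the random bits only.

Let $U_i=c_i(U)$, so that $U_0=U$ and $U_L$ consists of the start cell.
Each cell $c_i(v)\in U_i$ with $i<L$ is within distance $3\cdot2^i$ of $c_{i+1}(v)\in U_{i+1}$.
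Assign each cell of $U_i$ to one such cell of $U_{i+1}$.
The summary describes $U_{L-1},\dots,U_0$ in this order.
To describe $U_i$, it goes through $U_{i+1}$ in a fixed order and lists the cells assigned to each member.
A cell is given by its index in the ball of radius $3\cdot2^i$ around that member, which takes $O(i+1)$ bits by polynomial growth.
One extra bit per entry and per list marks where the lists end.

The summary then gives the symbols and heads on the cells of $U$, the state, and the step number, all at the start of $J$.
It is self-delimiting and has length
\begin{equation}\label{eq:length}
O\Bigl(\log n+\sum_{i=0}^{L-1}(i+1)|U_i|\Bigr).
\end{equation}
The decoder takes the storage at the start of $I$ and overwrites $U$.
The result agrees with the true storage at the start of $J$ on all of $V_J$, so the decoder can reproduce the outputs in $J$.

It remains to add up the lengths.
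Let $A_t=\{(i,c_i(v))\mid0\le i<L,\ v\in V_t\}$, and give an object $(i,c)$ weight $i+1$.
If $c\in U_i$ and $i<L$, then $(i,c)\in A_I\cap A_J$.
Hence the sum in~\eqref{eq:length} is at most $\wt(A_I\cap A_J)$.

The heads in the first configuration of phase $t$ contribute weight at most $hL^2$ to $A_t$.
Any other object $(i,c)\in A_t$ first appears when a head crosses an edge from $u$ to $v$ with $c_i(u)\ne c_i(v)=c$.
Its weight is then part of the price of that crossing.
Therefore $\sum_t\wt(A_t)\le mhL^2+S$, and Lemma~\ref{lem:overlap} completes the proof.
\end{proof}

\subsection{A Common Lower Bound}

Consider a random input made of a fixed prefix and $m=2^k$ independent nonempty blocks of fixed lengths.
We say that it has \emph{rate} $\beta$ if, for every dyadic pair $(I,J)$ of length $\ell$, there are $N=\beta\ell/2$ fixed positions in the blocks of $J$ whose correct outputs $Y$ satisfy $H(Y\mid X_{\bar I})\ge0.95N$.

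\begin{theorem}\label{thm:common}
Let a machine with tree storage or storage of polynomial growth solve an on-line problem.
There are constants $c,c'>0$ such that, on every random input of sufficiently large length $n$ and rate $\beta\le n/m$, its expected number of steps is at least
\[
c\,\beta m(k-1)-c'm\lg^2n.
\]
\end{theorem}
\begin{proof}
We take $c\le1$.
Since $\beta m(k-1)\le n\lg n$, there is nothing to prove if the expected number of steps exceeds $n\lg n$.
Otherwise the setting of Section~\ref{sse:common} applies.
By Lemma~\ref{lem:summary}, any summaries satisfy
\[
\sum_{(I,J)}\E|M_{I,J}|
\ge\sum_{\ell\in\{2,4,\dots,m/2\}}\frac{m}{2\ell}\cdot\frac{\beta\ell}{100}
=\frac{\beta m(k-1)}{200}.
\]
Theorem~\ref{thm:tree_summary} or Theorem~\ref{thm:poly_summary} provides summaries for which the left side is $O(\E T+m\log^2n)$.
The claim follows because the original run is at least as long as the stopped run.
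\end{proof}

\section{A Separation between Pointer Machines and Tree Machines}\label{sec:pointer}

\begin{lemma}\label{lem:perm_entropy}
For the problem of recognizing $\Store$ on-line, the permutation input has rate $wk$.
\end{lemma}
\begin{proof}
Let $(I,J)$ be a dyadic pair of length $\ell$.
Let $Y$ consist of the $N=wk\ell/2$ output bits that spell out $\tau_t$ for $t\in J^+$.
By Property~\ref{pro:one_factor}, each such $\tau_t$ has the form $\varphi_t\circ\sigma_{t-\ell}\circ\psi_t$, where the permutations $\varphi_t$ and $\psi_t$ are determined by $X_{\bar I}$.
The indices $t-\ell$ are distinct members of $I$.
Given $X_{\bar I}$, the permutations $\tau_t$ for $t\in J^+$ are therefore independent and uniform.
Since $k\ge30$,
\[
H(Y\mid X_{\bar I})=\frac{\ell}{2}\lg(w!)\ge\frac{\ell}{2}\,w(k-\lg e)\ge0.95N.
\qedhere
\]
\end{proof}

\begin{theorem}[Optimal Slowdown for Pointer Machines]\label{thm:separation}
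The language $\Store$ is recognized in real time by a Kolmogorov--Uspensky machine, and every tree machine that recognizes it on-line has running time $\Omega(n\log n)$.
Consequently, the worst-case cost of simulating $t$ steps of a Kolmogorov--Uspensky machine or a storage modification machine on-line by a tree machine is $\Theta(t\log t)$.
\end{theorem}
\begin{proof}
A Kolmogorov--Uspensky machine keeps the store itself, with a labeled auxiliary vertex for each port.
Its active vertex is joined to the two fingered vertices by two labeled paths of length two.
This graph has bounded degree.
Each command inspects and changes only a bounded neighborhood of the active vertex, so the machine works in real time.

For the lower bound, apply Theorem~\ref{thm:common} to the permutation input with $\beta=wk$, using Lemma~\ref{lem:perm_entropy}.
Every block has at least $wk$ commands, so $\beta\le n_k/m$.
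The expected number of steps is at least
\[
c\,k(k-1)4^k-O(k^22^k)\in\Omega(n_k\log n_k),
\]
and so some input of length $n_k$ requires this much expected time.
For a general large $n$, choose the largest $k$ with $n_k\le n$ and append arbitrary commands to that input.
The machine is on-line, so the appended commands do not affect its run on the first $n_k$ symbols.
Since $n<n_{k+1}\in O(n_k)$, the running time is $\Omega(n\log n)$.

An on-line simulation of the real-time machine above recognizes $\Store$ on-line, which gives the lower bound on simulation.
Theorem~\ref{thm:upper} gives the matching upper bound.
\end{proof}

\section{A Lower Bound for On-Line Multiplication}\label{sec:multiplication}

\begin{lemma}\label{lem:mult_entropy}
For on-line multiplication, the multiplication input has rate $w$.
\end{lemma}
\begin{proof}
Let $(I,J)$ be a dyadic pair of length $\ell$, and let $s$ be the first element of $I^+$.
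Write $x=x'+B^su$, where $u\in[0,B^{\ell/2})$ is formed by the digits in $I^+$ and $x'$ contains all other digits.
Then $u$ is uniform and independent of $x'$.
The $N=w\ell/2$ correct outputs in $J^+$ represent the number
\[
Y=\left\lfloor\frac{xK}{B^{s+\ell}}\right\rfloor\bmod B^{\ell/2}.
\]
By the definition of $K$, we have $K=K_0+B^\ell+B^{2\ell}K_1$ for nonnegative integers $K_0<2B^{\ell/2}$ and $K_1$.
Substituting gives
\[
Y\equiv u+\left\lfloor\frac{x'K}{B^{s+\ell}}+\frac{uK_0}{B^\ell}\right\rfloor\pmod{B^{\ell/2}}.
\]
Since $0\le uK_0/B^\ell<2$, the floor takes at most three values for fixed $x'$.
Hence at most three values of $u$ are consistent with given $x'$ and $Y$.
As $x'$ determines $X_{\bar I}$, we obtain
\[
H(Y\mid X_{\bar I})\ge H(Y\mid x')\ge N-\lg3\ge0.95N.
\qedhere
\]
\end{proof}

\begin{theorem}[On-Line Multiplication]\label{thm:multiplication}
Every machine with tree storage or storage of polynomial growth that multiplies $n$-bit integers on-line has running time $\Omega(n\log n)$.
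In particular, this holds for multihead Turing machines with tapes of any fixed dimension.
\end{theorem}
\begin{proof}
For $n=4^k$, Lemma~\ref{lem:mult_entropy} and Theorem~\ref{thm:common} with $\beta=w=n/m$ give an expected number of steps of at least
\[
c\,n(k-1)-c'\sqrt n\,\lg^2n\in\Omega(n\log n).
\]
For general $n$, use the largest power of four that is at most $n$, and extend both operands with leading zeros.
\end{proof}

\section*{AI Usage Disclosure}
This paper, including its proofs, was produced by an AI model, Anthropic's Claude.
It has not been checked by a human reader.

\appendix
\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Number the vertices of the storage modification machine in order of creation.
During the first $t$ steps, every number has $O(\log t)$ bits.
The simulator uses a binary tree.
The \emph{home cell} of the vertex whose number has binary digits $y_1\cdots y_r$ is the cell with address $0y_1\,0y_2\cdots0y_r\,1$.
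These addresses form a prefix-free set, so the subtrees of different home cells are disjoint.

The record of a vertex lists the numbers of the targets of its pointers.
It is written along the leftmost path below the home cell and has $O(\log t)$ symbols.
Further heads use separate tracks of the leftmost path of the whole tree as linear tapes.
These tapes hold the number of the active vertex, the number of vertices created, and a constant number of temporary values.

Given a vertex number, the simulator can walk to its home cell, read or rewrite the record, and return to the root in $O(\log t)$ steps.
Comparing two numbers and incrementing a number take the same time.
Each simulated step requires a constant number of these operations, and input and output instructions are carried out when they occur.
The simulation is therefore on-line and takes $O(t\log t)$ steps.
\end{proof}

\end{document}
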